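# A metric grid theorem for annotated graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bidimensionality of a set of terminals in a graph is the order of the largest grid minor with a terminal in every branch set. Protopapas, Thilikos, and Wiederrecht proposed it as the general reason why problems become easy when the terminals of a planar graph lie on few faces. We show that it has an exact metric meaning.

If the terminals have bidimensionality $b$, then, for all edge lengths, their distances embed with expected distortion $1+\varepsilon$ into graphs of treewidth $b^{O(1)}2^{O(1/\varepsilon)}$. The graph itself is arbitrary. With a larger dependence on $\varepsilon$, the embedding also preserves the cost of an optimal Steiner tree for every set of terminals. Conversely, unbounded bidimensionality rules out constant distortion at any constant treewidth.

The distribution has polynomial support and is computed deterministically. It therefore transfers approximation algorithms from bounded treewidth to bounded bidimensionality.

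## 1 Introduction

Embedding a metric into a random graph of small treewidth is one of the most general ways to design approximation algorithms. The embedding is computed once, with no knowledge of the problem, and the problem is then solved in the host graph. Approximation schemes require expected distortion $1+\varepsilon$. For $n$-vertex planar graphs, recent work [8, 5] culminated in Le's bound of $O(\varepsilon^{-1}\log n)$ on the treewidth of the host [19]. Carroll and Goel [4] showed that the logarithm is necessary.

Many problems, however, only involve a given set of *terminals*, and for these the position of the terminals matters. The classical example is Steiner Tree, which is polynomial in planar graphs whose terminals lie on boundedly many faces [12]. In their theory of *colorful minors*, Protopapas, Thilikos, and Wiederrecht [20] identified *bidimensionality* as the counterpart of this condition in arbitrary graphs, and proved a structure theorem for it. They suggested that it accounts for the tractability of a broad range of problems.

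We prove a theorem of this kind that does not refer to any particular problem. Up to a factor $1+\varepsilon$ in expectation, terminals of bounded bidimensionality behave like vertices in a graph of bounded treewidth, and no other terminal sets do so for all edge lengths.

### 1.1 Our results

**Annotated graphs and emulators.** An *annotated graph* is a pair $(G,X)$, where $G$ is a connected graph and $X\subseteq V(G)$ is the set of terminals. Its *bidimensionality* $\mathsf{bidim}(G,X)$ is the largest $b$ such that $G$ has a minor model of the $(b\times b)$-grid in which every branch set meets $X$.

Let the edges of $G$ have positive integer lengths. For $Y\subseteq X$, let $\mathsf{st}_G(Y)$ be the minimum length of a connected subgraph containing $Y$. When $|Y|=2$ this is the distance. An *emulator* of $(G,X)$ is a graph $H$ with non-negative lengths such that $X\subseteq V(H)$ and $\mathsf{st}_H(Y)\ge \mathsf{st}_G(Y)$ for all $Y\subseteq X$.

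**Structural results.** Our main theorem is the following.

**Theorem 1.1.** *Let $b,\kappa\ge 2$ and $\varepsilon\in(0,1)$. Every edge-weighted annotated graph $(G,X)$ with $\mathsf{bidim}(G,X)\le b$ has emulators $H_1,\dots,H_N$ of treewidth $b^{O(1)}2^{O(\kappa/\varepsilon)}$ such that*

$$\frac1N\sum_{i=1}^N \mathsf{st}_{H_i}(Y)\le(1+\varepsilon)\,\mathsf{st}_G(Y)$$

*for every $Y\subseteq X$ with $|Y|\le\kappa$. With treewidth $b^{O(1)}2^{2^{O(1/\varepsilon)}}$, the inequality can be achieved for every $Y\subseteq X$. Moreover, a deterministic algorithm outputs the list in time $f(b,\kappa,\varepsilon)$ times a fixed polynomial in the input size, for some computable $f$.*

The case $\kappa=2$ is a stochastic embedding of the terminal metric with distortion $1+\varepsilon$. To our knowledge, a treewidth bound independent of $n$ is new even for a planar graph with all terminals on one face.

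The hypothesis cannot be weakened.

**Theorem 1.2.** *There is a constant $c_0>0$ with the following property. If $\mathsf{bidim}(G,X)\ge b$, then $G$ can be given edge lengths such that, for every $w\ge1$ and every random emulator $H$ of treewidth at most $w$, some distinct $x,y\in X$ satisfy*

$$\mathbb E\,d_H(x,y)\ge c_0\,\frac{\log_2(b/w)-7}{w}\,d_G(x,y).$$

Together, the two theorems give a dichotomy with nothing in between.

**Corollary 1.3.** *For every class $\mathcal C$ of annotated graphs, the following are equivalent.*

1. *$\mathcal C$ has bounded bidimensionality.*
2. *For every $\varepsilon>0$ there is a $w$ such that every member of $\mathcal C$, with any edge lengths, has a random emulator of treewidth at most $w$ that preserves all Steiner costs up to a factor $1+\varepsilon$ in expectation.*
3. *There are $\alpha$ and $w$ such that every member of $\mathcal C$, with any edge lengths, has a random emulator of treewidth at most $w$ that preserves all terminal distances up to a factor $\alpha$ in expectation.*

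**Algorithmic results.** Consider any problem whose objective is a non-negative combination of distances and Steiner costs of terminals. Up to a factor $1+\varepsilon$, it can be approximated on bounded bidimensionality as well as on bounded treewidth (Theorem 6.1). These results concern approximation. We do not settle the conjecture of [20] on solving Steiner Tree exactly.

### 1.2 Brief insight into our approach

The structure theorem reduces the problem to a graph on a surface whose terminals lie near a few faces. Call the distance of a point from the terminals its *height*. A path that joins terminals and reaches height $h$ has length at least $h$, so at that height we can afford to contract pieces of diameter $\varepsilon h$. This leaves one layer of pieces per distance scale, and a separator may have to pass through all layers.

To obtain separators of constant size, we contract long vertical *pillars* that cut through the layers. This is expensive for a path that crosses a pillar. We therefore need pillars that come close to every point, while containing any given point with very small probability.

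The topology provides them. Consider the contour lines of the height function at a sparse random sequence of levels. A short contour can be contracted, and then separates the graph locally. A long contour splits into pieces, each of which sees six different pieces of the level below. By Euler's formula, almost every piece can be assigned two of these as *private* children.

Each piece then chooses one of its children at random, and we contract the pieces reached by $\tau$ consecutive choices. Every piece is within $\tau$ steps of a pillar or of the end of a chain of choices. Yet a given piece lies on a pillar with probability at most $2^{-\tau}$. The error caused by a pillar does not depend on $\tau$, so it becomes negligible in expectation.

### 1.3 Related work and organization of the paper

**Related work.** For planar graphs with terminals on $\gamma$ faces, Krauthgamer, Lee, and Rika [18] gave a stochastic embedding into trees with distortion $O(\log\gamma)$. For minor-free graphs, Chang et al. [6] construct a minor on the terminals with constant distortion. By the Grid Theorem this minor has bounded treewidth when the bidimensionality is bounded, so the main content of Theorem 1.1 lies in the factor $1+\varepsilon$.

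Constant treewidth was also known for *additive* error $\varepsilon\cdot\mathrm{diam}(G)$ in planar and apex-minor-free graphs [13, 6]. The $(1+\varepsilon)$-emulators of [7] control size rather than treewidth.

We use the structure theorem of [20], with the polynomial bounds of Gorsky, Protopapas, and Wiederrecht [14], and the shortcut partitions of [6]. Randomly shifted scales and weak reachability are standard devices. Theorem 1.2 follows the separator arguments of [1, 4], and we include its proof for completeness. The new ingredient is the construction of pillars.

**Organization of the paper.** Section 2 collects our tools. Section 3 treats graphs on surfaces. Sections 4 and 5 prove Theorems 1.1 and 1.2, and Section 6 gives the applications.

## 2 Preliminaries

We write $\ell(\cdot)$ for total length, and we regard an edge as an interval of its length, so that we may speak of the *points* of a graph. Genus always means Euler genus. The notation $O(\cdot)$ hides only absolute constants.

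### 2.1 Portal decompositions

A *portal decomposition* of a weighted graph consists of a finite set of *portals*, each located at a point of the graph, and a tree-decomposition of this set. That is, the bags containing any given portal form a non-empty subtree. Distances and Steiner costs of portals refer to their locations.

A *chain* is a sequence of portals in which any two consecutive ones share a bag. Its length is the sum of the distances between consecutive portals. We write $\mathsf{ch}(p,q)$ for the minimum length of a chain from $p$ to $q$.

**Lemma 2.1.** *Suppose $G$ has a portal decomposition of width $w$ in which every terminal is a portal located at itself. Then $(G,X)$ has an emulator $H$ of treewidth at most $w+2$ that contains all portals and satisfies $\mathsf{st}_H(P)\le\mathsf{st}_G(P)$ for every subset $P$ of a bag. It can be computed in time $2^{O(w)}$ times a polynomial.*

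*Proof.* For each bag and each non-empty subset $P$ of it, compute an optimal Steiner tree for the locations of $P$ [9]. Take a private copy of this tree, and join each portal of $P$ to its location in the copy by an edge of length $0$. Adding the bag to a width-one decomposition of each copy gives treewidth at most $w+2$.

Every connected subgraph of $H$ maps onto a connected set of points of $G$ that contains the same terminals and is no longer. Hence $H$ is an emulator. ∎

**Proposition 2.2** (Borchers and Du [3]). *For every $Y$ and $p\ge1$ there are sets $Y_1,\dots,Y_s\subseteq Y$ of size at most $2^p$ that form a connected hypergraph on $Y$ and satisfy $\sum_j\mathsf{st}_G(Y_j)\le(1+1/p)\,\mathsf{st}_G(Y)$.*

### 2.2 Graph minor structure

A *$k$-near embedding* of a graph consists of an *apex set* $A$ with $|A|\le k$ and a representation of the rest of the graph as a union $G_0\cup G_1\cup\dots\cup G_s$, with $s\le k$, as follows.

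- $G_0$ is embedded in a surface of genus at most $k$.
- The *vortices* $G_1,\dots,G_s$ are pairwise disjoint, and they are assigned pairwise disjoint closed discs in the surface.
- The disc of $G_i$ meets $G_0$ exactly in the *boundary vertices* $V(G_i)\cap V(G_0)$, which lie on its boundary.
- $G_i$ has a path-decomposition of width at most $k$ with one bag $B_z\ni z$ for each boundary vertex $z$, in their order around the disc.

The other vertices of $G_i$ form its *interior*.

Let $(T,\beta)$ be a tree-decomposition of $G$. The *torso* at $t$ is $G[\beta(t)]$ with each adhesion set at $t$ made a clique. A vertex of the torso is *red* if it is a terminal, or if it belongs to the adhesion set towards a branch of $T-t$ that contains a terminal outside $\beta(t)$.

**Proposition 2.3** ([20, Theorems 1.4 and 4.3]; polynomial bounds from [14, Theorem 1.1]). *Let $\mathsf{bidim}(G,X)\le b$. For some $k\in b^{O(1)}$, the graph $G$ has a tree-decomposition of adhesion at most $k$ in which every node $t$ satisfies one of the following.*

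1. *$t$ is a leaf, and all terminals of $\beta(t)$ lie in its adhesion set.*
2. *The torso at $t$ has a $k$-near embedding in which every red vertex is an apex or lies in the interior of a vortex.*

*This structure can be found in time $2^{b^{O(1)}}|G|^{O(1)}$.*

### 2.3 Embedded graphs

**Proposition 2.4** (Chang et al. [6, Theorem 1.2]). *There is a constant $c$ such that, for every weighted planar graph and every $\Delta>0$, one can partition the vertices in polynomial time into connected clusters of diameter at most $\Delta$ with the following property. The clusters of any two vertices at distance at most $\Delta$ are joined by a path of at most $c$ edges in the quotient graph.*

Given a linear order of the vertices of a graph, let $W_r[u]$ be the set of vertices $v$ for which some $u$-$v$-path with at most $r$ edges has $v$ as its minimum.

**Proposition 2.5.** *Let $Q$ be a connected graph of genus at most $g$.*

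1. *For every spanning tree of $Q$ there are at most $g$ edges such that deleting the vertices of their fundamental cycles leaves a planar graph* [11].
2. *If $Q$ has radius $R$, then its treewidth is at most $(2g+3)R$* [10].
3. *If $Q$ is planar, then for some order all sets $W_r[u]$ have size $O(r^3)$* [15].

*Given an embedding, the edges and the order can be found in polynomial time.*

**Lemma 2.6.** *Let $Q$ be a connected graph of genus at most $g$, and let $r\ge1$. The bags of any tree-decomposition of $Q$ can be enlarged by a factor $O(gr+r^3)$ so that every walk with at most $r$ edges has a vertex that shares a bag with each of its two ends.*

*Proof.* Apply Proposition 2.5(1) to a breadth-first tree. This gives at most $2g$ shortest paths whose deletion leaves a planar graph. Order their vertices first, and order the rest by Proposition 2.5(3). A shortest path has at most $2r+1$ vertices within $r$ edges of any given vertex. Hence $|W_r[u]|=O(gr+r^3)$.

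Replace every bag $B$ by $\bigcup_{u\in B}W_r[u]$. For each $v$, the set $\{u:v\in W_r[u]\}$ is connected in $Q$, so the result is a tree-decomposition. The minimum vertex of a walk with at most $r$ edges belongs to $W_r[u]$ for both ends $u$. ∎

## 3 Portals on a surface

This section proves the local form of Theorem 1.1. Let $\Gamma$ be a triangulation of a connected closed surface of genus at most $g$, where $g\ge1$, with positive integer edge lengths. Let $Z_0\subseteq Z\subseteq V(\Gamma)$ with $1\le|Z_0|\le g$. Assume that every vertex of $Z$ is joined to $Z_0$ by a path of at most two edges in $\Gamma[Z]$. The *height* of a point $p$ is $\mathsf{ht}(p)=d(p,Z)$.

**Theorem 3.1.** *For every $\delta\in(0,1)$ there is a random portal decomposition of $\Gamma$ of width $g^{O(1)}2^{O(1/\delta)}$, together with a map $\rho$ from $V(\Gamma)$ to its portals, such that the following hold.*

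**(P1)** *The portals $\rho(z)$, $z\in Z$, are distinct, and $\rho(z)$ is located at $z$. For every edge $zz'$ of $\Gamma[Z]$, the portals $\rho(z)$ and $\rho(z')$ share a bag.*

**(P2)** *For all vertices $u,v$,*
$$\mathbb E\,\mathsf{ch}(\rho(u),\rho(v))\le(1+\delta)\,d(u,v)+\delta\,\mathsf{ht}(u).$$

**(P3)** *Let $Y$ be a single vertex, or the vertex set of an edge or a face. There are random portals $p_u$, $u\in Y$, in a common bag, such that*
$$\mathbb E\big[d(u,p_u)+\mathsf{ch}(\rho(u),p_u)\big]\le\delta\big(\mathsf{ht}(u)+\ell(\Gamma[Y])\big).$$

*Moreover, fix any integer $M\ge2|E(\Gamma)|$. The decomposition is determined by a uniform seed from a set of size $f(g,\delta)M$ that depends only on $g,\delta,M$. It is computed in time $f(g,\delta)$ times a polynomial.*

Let $C$ be a sufficiently large absolute constant, and put

$$\eta=\delta/C,\qquad m=\lceil C/\delta\rceil,\qquad\lambda=2^m.$$

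### 3.1 Levels and contours

Double every edge of $\Gamma$, so that the two copies bound a new face. This face is a *gap* if both ends of the edge are in $Z$. All other faces, old and new, are *ordinary*. From now on, distances are measured in the doubled graph. Distances between vertices are unchanged, and projecting back to $\Gamma$ increases no distance.

**Levels.** Choose $J\in\{0,\dots,m-1\}$ and $a\in\{0,\dots,M-1\}$ uniformly, and let $V=1+\frac{3a+1}{3M}$. The *levels* are the numbers $V2^j$ with $j\equiv J\pmod m$, starting from the largest one below $1/2$. We denote them by $h_1<h_2<\cdots$, so that $h_{i+1}=\lambda h_i$.

The heights of vertices and of local maxima on edges are multiples of $1/2$, and no level is such a multiple. Hence every point of height $h_i$ lies inside an edge, at a place where the height is strictly monotone. We call it a *level point* of level $i$.

Subdivide the edges at all level points. The vertices with height strictly between $h_i$ and $h_{i+1}$ form *slab $i$*. Put $\Delta_i=\eta h_i$. Subdivide further, above height $h_1$, so that no two level points are adjacent and every edge with an end in slab $i$ has length at most $\Delta_i/2$. Call the resulting graph $\Gamma'$. A level point of level $i$ has an *upper neighbor* in slab $i$. It has a *lower neighbor* in slab $i-1$, or in $Z$ if $i=1$.

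For a path $P$, let $\sigma(P)$ be the sum of the heights of the level points on $P$.

**Lemma 3.2.** *A fixed shortest path $P$ between vertices $u,v$ of $\Gamma$ satisfies $\mathbb E\,\sigma(P)=O\big((\ell(P)+\mathsf{ht}(u))/m\big)$. For every $y>0$, the expected sum of the levels not exceeding $y$ is at most $4y/m$.*

*Proof.* The path splits into at most $M$ stretches on which the height is monotone. Consider a stretch whose heights cover $[y,y']$, and let $y_j$ be the length of $[y,y']\cap[2^j,2^{j+1}]$. The possible values of $V2^j$ have spacing $2^j/M$. Thus $V2^j$ is a level in $[y,y']$ with probability at most $(y_j2^{-j}+1/M)/m$.

Only exponents with $2^j\le y'$ matter. The stretch therefore contributes at most $(2(y'-y)+4y'/M)/m$ to $\mathbb E\,\sigma(P)$. Summing over the stretches, with $y'\le\mathsf{ht}(u)+\ell(P)$, gives the first claim. The second follows from $\sum_{2^j\le y}2^{j+1}/m\le4y/m$. ∎

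We now draw some auxiliary edges in the faces. They have no lengths and play no role in distances.

**Contours.** Let $F$ be an ordinary face, and let $h$ be a level attained on its boundary. The boundary points of height at most $h$ form disjoint arcs, the *low arcs* of $F$ at level $h$. On each original edge, the points of height at most $h$ have total length at most $2h$. So a low arc has length at most $6h$.

The low arcs of $F$ at all levels form a laminar family. We can therefore join the two ends of each low arc by a *level edge* inside $F$, without crossings.

A level point is incident with one level edge for each ordinary face containing it. Hence the level edges of a given level $h$ form disjoint cycles and paths, which we call closed and open *contours*. They have the following properties.

- Consecutive vertices of a contour are at distance at most $6h$.
- The ends of an open contour lie on the boundaries of gaps.
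- The low arcs along a contour all lie on the same side. Thus a closed contour is a two-sided curve, with a lower side and an upper side.

**Chords.** Let $F$ be an ordinary face, and let $h_F$ be the highest level attained on its boundary, or $0$ if there is none. For each vertex $u$ of $\Gamma$ on $F$, define $u_F$ as follows. If $u$ lies on a low arc at level $h_F$, let $u_F$ be an end of that arc. Otherwise let $u_F=u$.

The part of $F$ above the level edges of level $h_F$ is a disc, and its boundary contains all the vertices $u_F$. There are at most three of them. We join them pairwise by *chords* in this disc.

**Walls.** In the gap between the two copies of an edge $zz'$, draw $zz'$ once more, as a *wall*. On each side of the wall, add a *gap vertex* adjacent to all vertices of the copy on that side, including $z$ and $z'$.

Let $\Gamma^+$ be the embedded graph consisting of $\Gamma'$ and all these additions.

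### 3.2 Clusters, blocks, and basins

Give each vertex of $\Gamma'$ outside $Z$ a parent, namely its successor on a shortest path to $Z$. A *descending path* is a path that follows parents until it reaches $Z$.

**Lemma 3.3.** *Slab $i$ can be partitioned into connected clusters of diameter at most $\Delta_i$ such that the following hold, where adjacency of clusters refers to edges of $\Gamma'$.*

1. *For every path $P$ in slab $i$ of length at most $2h_i$, the clusters of its ends are joined by a walk of $O(g/\eta)$ clusters, all within distance $O(\Delta_i)$ of $P$.*
2. *Every cluster is joined, by a walk of $O(\lambda/\eta)$ clusters, to a cluster adjacent to a level point of level $i$.*

*Proof.* Take the parent edges together with a spanning forest of $Z$ that consists of walls and has at most $g$ components. Extend this by at most $g$ edges to a spanning tree of $\Gamma'$ plus the walls, and apply Proposition 2.5(1). The resulting fundamental cycles lie in the union of $Z$ and the descending paths from the ends of at most $2g$ edges. Thus there is a union $U$ of at most $4g$ descending paths such that $\Gamma'-U-Z$ is planar.

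Divide the heights in slab $i$ into bands of width $\Delta_i/2$. In each band, make a cluster of each component of the parent forest on $U$. There are at most $4g$ such clusters per band, each of diameter at most $\Delta_i$. Partition the rest of the slab by Proposition 2.4, with parameter $\Delta_i$.

For (1), cut $P$ into $O(1/\eta)$ subpaths of length at most $\Delta_i$. Each subpath meets $O(1)$ bands, and hence $O(g)$ clusters in $U$. Follow the subpath, and on entering such a cluster, skip to the last visit to it. This leaves $O(g)$ portions outside $U$. Replace each portion by a walk of at most $c$ steps using Proposition 2.4. Each step covers distance $O(\Delta_i)$, so all these clusters are close to $P$.

For (2), follow a descending path. It reaches level $i$ within length $h_{i+1}=(\lambda/\eta)\Delta_i$, and once it enters $U$ it stays there. Both its part outside $U$ and its part inside $U$ require only $O(1)$ steps per length $\Delta_i$. ∎

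Let $R_0=O(\lambda/\eta)$ bound the number of steps from a cluster to a level point in Lemma 3.3(2). A walk of $R_0$ steps covers distance at most $c_1h_{i+1}$, for an absolute constant $c_1$. Put $D=6(2c_1+10)$. We may assume that $\lambda\ge2D+12$.

**Blocks.** A contour of level $i$ is *short* if its vertex set has diameter less than $Dh_i$, and *long* otherwise. Each short contour forms one *short block*. All contours of level $1$ are short, since each lies within distance $h_1$ of a single vertex of $Z$.

We cut a long contour into *long blocks*. Traverse it, and close the current block as soon as its diameter reaches $Dh_i$. Add any remainder to the last block. Every block is connected by level edges, and every long block has diameter between $Dh_i$ and $(2D+12)h_i$.

**Basins.** Run a breadth-first search through the clusters of slab $i$, starting simultaneously from all blocks of level $i$. A block, together with the clusters assigned to it, is its *basin*. Basins are connected in $\Gamma^+$, and every cluster is at most $R_0$ steps from its block within the basin. Hence

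$$\text{every basin of level } i \text{ has diameter at most }(2c_1+1)h_{i+1}.\tag{3.1}$$

**Lemma 3.4.** *All but at most $2g$ long blocks can each be assigned two adjacent basins of the level below, called its children, so that no basin is assigned twice.*

*Proof.* Let $B$ be a long block of level $i+1$, and write $h=h_{i+1}$. Fix one vertex of a pair realizing the diameter of $B$. The distances from it along $B$ range from $0$ to at least $Dh$, in steps of at most $6h$. So $B$ has six vertices at pairwise distance more than $(2c_1+3)h$. By (3.1), their lower neighbors lie in six different basins of level $i$.

Form the bipartite adjacency graph between the long blocks of level $i+1$ and the basins of level $i$, for all even $i$ together. These vertex sets are disjoint and connected, so this graph is a minor of $\Gamma^+$. For a set $S$ of long blocks, Euler's formula gives

$$6|S|\le2\big(|S|+|N(S)|\big)+2g,$$

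and hence $|N(S)|\ge2|S|-g$. Apply the deficiency form of Hall's theorem to two copies of each block. All but at most $g$ blocks receive two children. The same argument applies to odd $i$. ∎

Long blocks without children are *exceptional*.

### 3.3 Pillars

Let $r=O(g/\eta)$ exceed the number of clusters in Lemma 3.3(1) by at least two. Let $\tau$ be the least integer with

$$2^\tau\ge r\lambda/\eta.\tag{3.2}$$

Choose bits $\omega_0,\dots,\omega_{\tau-1}$ uniformly and independently. A basin of level $i$ whose block has children *chooses* its first or second child according to $\omega_{i\bmod\tau}$. The seed in Theorem 3.1 is $(J,a,\omega)$.

A basin is *frozen* if it is the last term of a sequence of $\tau+1$ basins, each of which chooses the next. A basin is a child at most once, so there is at most one candidate for this sequence. Its $\tau$ choices use different bits. Therefore, for fixed $J$ and $a$,

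$$\Pr[\text{a given basin is frozen}]\le2^{-\tau}.\tag{3.3}$$

The chosen child of a frozen basin is frozen. Thus the frozen basins split into maximal sequences in which each basin chooses the next. Each such sequence ends in a basin whose block is short or exceptional. The union of the basins in one sequence is a *pillar*. Pillars are disjoint and connected in $\Gamma^+$.

Our portals are the following sets, which partition $V(\Gamma')$:

- the single vertices of $Z$;
- the pillars;
- the blocks and clusters that lie in no pillar.

A pillar is located at a vertex of its lowest block. Any other portal is located at one of its own vertices. Let $\rho(v)$ be the portal containing $v$. Let $Q^+$ be obtained from $\Gamma^+$ by contracting every portal to a vertex.

Write $e(v)=d(v,\rho(v))$, the distance from $v$ to the location of its portal. If $v$ lies in a frozen basin of level $i$, then summing (3.1) down the pillar gives

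$$e(v)=O(h_{i+1})=O(\lambda h_i).\tag{3.4}$$

By (3.2) and (3.3), taking expectations over $\omega$,

$$\mathbb E\,e(v)=\begin{cases}O(\eta h_i)&\text{if $v$ is in slab $i$,}\\ O(h_i)&\text{if $v$ is a level point of level $i$.}\end{cases}\tag{3.5}$$

### 3.4 Bounding the treewidth

**Lemma 3.5.** *For every seed, $Q^+$ has treewidth $O(g\tau R_0)$.*

*Proof.* Cut the surface along every short closed contour, and cap the new boundaries with discs. Each of these contours now has an *upper copy* and a *lower copy*.

A portal contains at most one such contour. If it is a pillar, the contour is its lowest block, and the rest of the pillar attaches to the upper copy. We can therefore contract the portals in the cut graph, keeping the upper copy in its portal and contracting the lower copy to a separate vertex. Call the result $Q'$. The graph $Q^+$ is recovered from $Q'$ by identifying one pair of vertices for each cut contour.

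Let $\Lambda$ be the connected multigraph whose nodes are the components of the cut surface and whose edges are the cut contours. Let $\nu$ be its cycle rank. Counting Euler characteristics shows that $2\nu$ plus the sum of the genera of the components is at most $g$.

*Each component contains at most $2g$ upper copies.* At most $2\nu\le g$ of the edges of $\Lambda$ at a given node are not bridges. Now consider a bridge whose upper copy lies in the component. The descending path from a lower neighbor of this contour avoids the contour and reaches $Z$, and walls lead from there to $Z_0$. So the other side of the bridge contains a vertex of $Z_0$. These sides are disjoint for different bridges at the same node. Hence there are at most $g$ such bridges.

Call a vertex of $Q'$ a *center* if it contains an upper copy, an exceptional block, or a vertex of $Z_0$. Each component of the cut surface contains at most $5g$ centers.

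*Every vertex of $Q'$ is within $O(\tau R_0)$ edges of a center.* Vertices of $Z$ and gap vertices are within three edges of $Z_0$. A short open contour is adjacent to a gap vertex. So every portal containing a short or exceptional block is within four edges of a center, where a short closed block is represented by its upper copy. In particular, this holds for every pillar.

From a lower copy, step to a lower neighbor. From a cluster, walk within its basin to the block, using at most $R_0$ edges. If the block has children, step into the chosen child and repeat. After at most $\tau$ such choices we have met a block without children or entered a frozen basin. This walk crosses no cut contour, so it exists in $Q'$. This proves the claim.

In each component, add a vertex adjacent to all centers. The resulting graph has genus $O(g)$ and radius $O(\tau R_0)$. By Proposition 2.5(2), its treewidth is $O(g\tau R_0)$.

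The identifications along a spanning tree of $\Lambda$ glue graphs at single vertices, which does not increase treewidth. The remaining $\nu\le g$ identifications increase it by at most $g$. ∎

Compute a tree-decomposition of $Q^+$ of width $O(g\tau R_0)$, for instance by [17]. Delete the gap vertices, and apply Lemma 2.6 with our value of $r$. This is our portal decomposition.

We have $R_0=2^{O(1/\delta)}$, $r=O(g/\delta)$, and $\tau=O(1/\delta+\log g)$. So the width is $g^{O(1)}2^{O(1/\delta)}$. Property (P1) holds because the walls are edges of $Q^+$.

The number of levels that occur is polynomial in the input size, and each edge is subdivided $O(\lambda/\eta)$ times per level. This gives the claimed running time.

### 3.5 Bounding the error

**Lemma 3.6.** *Fix $J$ and $a$. For every path $P$ in $\Gamma'$ with ends $u$ and $v$,*

$$\mathbb E_\omega\,\mathsf{ch}(\rho(u),\rho(v))\le(1+O(\eta))\,\ell(P)+O\big(\eta\,\mathsf{ht}(u)+\sigma(P)\big).$$

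*Proof.* Cut $P$ at its level points and at its vertices in $Z$. Some of the resulting portions are single edges between $Z$ and a level point of level $1$. The portals of the ends of such an edge share a bag. By (3.5), the edge is replaced by a chain whose expected length exceeds its own by $O(h_1)$.

Every other portion $P'$ lies, apart from its ends, in one slab $i$. Cut it into at most $\ell(P')/h_i+1$ segments of length at most $2h_i$. Consider a segment $S$ with ends $x$ and $y$.

Lemma 3.3(1) gives a walk of at most $r$ edges from $\rho(x)$ to $\rho(y)$. Its inner vertices are the portals of at most $r$ clusters, each within distance $O(\Delta_i)$ of $S$. These clusters do not depend on $\omega$. By Lemma 2.6, some portal $p$ on the walk shares a bag with $\rho(x)$ and a bag with $\rho(y)$.

If $p$ is an end of the walk, then $\mathsf{ch}(\rho(x),\rho(y))\le\ell(S)+e(x)+e(y)$. Otherwise the triangle inequality gives

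$$\mathsf{ch}(\rho(x),\rho(y))\le\ell(S)+e(x)+e(y)+2\,d(p,S).$$

If none of the clusters lies in a frozen basin, then $d(p,S)=O(\Delta_i)$. One of them does with probability at most $r2^{-\tau}\le\eta/\lambda$, and then $d(p,S)=O(\lambda h_i)$ by (3.4).

Together with (3.5), this bounds the expected excess over $\ell(S)$ by $O(\eta h_i)$, plus a constant times the heights of the level points among $x$ and $y$. The expected excess over $\ell(P')$ is therefore

$$O\big(\eta\,\ell(P')+\eta h_i+\sigma(P')\big).$$

If an end of $P'$ is a level point, then $h_i\le\sigma(P')$. Otherwise $P'=P$ and $h_i\le\mathsf{ht}(u)$. Each level point belongs to at most two portions, so summing proves the lemma. ∎

*Proof of Theorem 3.1.* It remains to verify (P2) and (P3). Apply Lemma 3.6 to a fixed shortest path, and average over $J$ and $a$ using Lemma 3.2. The expected excess is

$$O(\eta+1/m)\,\big(d(u,v)+\mathsf{ht}(u)\big).$$

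This gives (P2) when $C$ is large enough.

For (P3), if $Y$ is a single vertex or an edge of $\Gamma[Z]$, take $p_u=\rho(u)$ and use (3.5) and (P1). Otherwise $Y$ is the set of corners of an ordinary face $F$ whose boundary has length at most $2\ell(\Gamma[Y])$. Take $p_u=\rho(u_F)$. The chords make these portals a clique of $Q^+$, so they share a bag.

If $u_F=u$, use (3.5) again. If not, $u$ is joined to $u_F$ by a part $P$ of a low arc. Here $\ell(P)\le6h_F$. Also $\sigma(P)\le12h_F$, since the boundary of $F$ attains each level at most six times. By Lemma 3.6 and (3.5),

$$\mathbb E_\omega\big[d(u,p_u)+\mathsf{ch}(\rho(u),p_u)\big]=O\big(h_F+\eta\,\mathsf{ht}(u)\big).$$

Finally, $h_F\le\mathsf{ht}(u)+2\ell(\Gamma[Y])$. Lemma 3.2 therefore gives $\mathbb E\,h_F=O\big((\mathsf{ht}(u)+\ell(\Gamma[Y]))/m\big)$, and (P3) follows for large $C$. ∎

## 4 Terminals of bounded bidimensionality

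We now prove Theorem 1.1. Take $k$ and $(T,\beta)$ from Proposition 2.3. If $|X|\le k$, apply Lemma 2.1 to the single bag $X$. So assume that $|X|>k$.

### 4.1 Cleaning the torsos

Call an edge of $T$ *essential* if each of its two sides contains a terminal outside its adhesion set. Every edge between two essential edges is essential, so the essential edges form a subtree $T'$. If there is none, orient each edge away from a side that has no terminal outside the adhesion set, and let $T'$ consist of a sink.

In either case, the following hold.

- Every terminal lies in a bag of $T'$.
- Every node of $T'$ satisfies the second outcome of Proposition 2.3.
- The adhesion sets of $T'$ are red in both incident torsos.

Fix $t\in V(T')$. Let $G^t$ be the subgraph of $G$ induced by $\beta(t)$ and the bags of the branches of $T-V(T')$ attached at $t$. Let $A,G_0,G_1,\dots,G_s$ be the near embedding of the torso. A clique of $G_0$ is *inner* if it contains no boundary vertex.

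We will discard some vertices of $G_0$. The *flaps* are the components of the subgraph of $G^t$ induced by the discarded vertices and the vertices outside $\beta(t)$.

**Lemma 4.1.** *After moving at most $12k$ vertices of $G_0$ to $A$ and discarding some others, none of them boundary vertices, we can achieve the following.*

1. *$G_0$ is embedded in a disjoint union of surfaces of total genus at most $k$, each containing a vortex disc.*
2. *Every inner clique has at most three vertices, and every inner triangle bounds a face.*
3. *The neighbors of each flap outside $A$ form a clique of the torso.*

*Proof.* Property (3) holds initially, since adhesion sets are cliques.

Suppose some inner triangle does not bound a disc disjoint from the vortex discs. Cut the surface along it, cap the new boundaries, and move its three vertices to $A$. Give a component of genus $\gamma$ with $\mu$ vortex discs the weight $\max\{0,2(\gamma+\mu)-1\}$.

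A non-separating cut decreases $\gamma$. A separating cut leaves $\gamma+\mu\ge1$ on both sides. In both cases the total weight drops, so at most $4k$ cuts are made.

Next, discard all components that contain no vortex disc. Then, as long as some inner triangle bounds a vortex-free disc with vertices in its interior, discard those vertices. A clique containing a newly discarded vertex lies, apart from apices, in that component or in that closed disc. So each flap containing such a vertex has all its neighbors in $A$, or in $A$ and the triangle. Thus (3) is preserved.

Now every inner triangle bounds a face. The four faces of an inner $K_4$ would form a whole sphere without a vortex disc, and such components have been discarded. ∎

Let $Z^t$ consist of the boundary vertices and their neighbors in $G_0$. The *guards* of $t$ are the vertices of $A$, of the vortices, and of $Z^t$. The other vertices of $G_0$ are *free*. We will use three facts.

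- All red vertices are guards.
- A clique of the torso that contains a free vertex is, apart from apices, an inner clique.
- A vertex that belongs to $G^t$ and to $G^{t'}$, with $t\ne t'$, is a guard of both $t$ and $t'$.

### 4.2 The decomposition

Inside each vortex disc, join consecutive boundary vertices if they are not yet adjacent, and add a new vertex adjacent to all boundary vertices. Let $Z_0$ be the set of new vertices. Extend the graph on each component of the surface to a triangulation $\Gamma$, without changing the faces bounded by inner triangles.

Label each vertex of $G_0$ by itself and each added vertex by an arbitrary vertex of $G$. Give an edge of $\Gamma$ the length $\max\{1,d_G(x,y)\}$, where $x,y$ are the labels of its ends. Mapping each edge onto a shortest path between its labels gives a map from the points of $\Gamma$ to the points of $G$ that increases no distance. We use it to locate portals in $G$.

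Put $\delta=\varepsilon/(27\kappa)$. Apply Theorem 3.1 to each triangulation, with $g=k$, with $Z$ the part of $Z^t\cup Z_0$ that it contains, and with the corresponding part of $Z_0$. Use the same $M$ and the same seed for all triangulations at all nodes $t$. Identify each $z\in Z^t$ with the portal $\rho(z)$.

To every bag containing a boundary vertex $z$, add the vortex bag $B_z$. Each vortex vertex belongs to the bags of an interval of boundary vertices, and consecutive boundary vertices share a bag by (P1). So the result is still a tree-decomposition. Join the decompositions of the different components into one, and add $A$ to all bags. If there is no component, take the single bag $A$.

Every edge of the torso between two guards now lies in a bag. It is incident with an apex, belongs to a vortex, or is covered by (P1). Consequently,

$$\text{every clique of guards of the torso lies, together with }A,\text{ in a bag.}\tag{4.1}$$

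In particular, this holds for the adhesion sets of $T'$. Joining the decompositions of the nodes $t$ at these bags gives a portal decomposition of $G$ of width $b^{O(1)}2^{O(\kappa/\varepsilon)}$, in which every guard is a portal located at itself.

Let $H$ be its emulator from Lemma 2.1. The list $H_1,\dots,H_N$ contains one such emulator for every seed.

### 4.3 The proof of Theorem 1.1

Let $Y\subseteq X$ with $2\le|Y|\le\kappa$, and fix an optimal Steiner tree for $Y$ in $G$. Cut it at all guards. Each resulting subtree $S$ has at most $\kappa$ leaves and lies in a single $G^t$. Its leaves are guards of $t$, and its other vertices are not guards. It suffices to connect the leaves of $S$ in $H$ at expected cost at most $(1+\varepsilon)\ell(S)$.

If $S$ contains no free vertex, then it is an edge or its inner vertices lie in one flap. By (4.1), its leaves lie in a bag. The same is true if all leaves of $S$ are apices. In both cases they are connected in $H$ at cost at most $\ell(S)$.

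In the remaining case, cut $S$ further at its free vertices, into *atoms*. Every atom has a free leaf, and it is an edge or has its inner vertices in one flap. Hence its leaves outside $A$ form an inner clique, which is a vertex, an edge, or a face of one triangulation $\Gamma$.

In particular, the leaves of $S$ lie in $A\cup Z^t$, and at least one of them lies in $Z^t$. The edges of an inner clique have their distance in $G$ as their length. Following $S$ to a leaf in $Z^t$ therefore shows that

$$\mathsf{ht}(u)\le\ell(S)\quad\text{for every non-apex leaf $u$ of an atom.}\tag{4.2}$$

Call an atom *plain* if it is a path with neither end in $A$, and *special* otherwise. A special atom contains an apex leaf of $S$ or has a branch vertex of $S$ in its interior. So there are at most $2\kappa$ special atoms.

The tree $S$ consists of at most $2\kappa$ paths between leaves and branch vertices. On each of these paths the plain atoms are consecutive. Thus the plain atoms form at most $2\kappa$ paths.

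*Plain atoms.* Let $P$ be one of these paths, with ends $u$ and $v$. Then $d_\Gamma(u,v)\le\ell(P)$. By (P2) and (4.2), we can connect $\rho(u)$ to $\rho(v)$ in $H$ at expected cost at most $(1+\delta)\ell(P)+\delta\ell(S)$.

*Special atoms.* Let $S'$ be a special atom, with apex leaves $A'$ and other leaves $Y'$. Then $\ell(\Gamma[Y'])\le3\ell(S)$. Take the portals $p_u$, $u\in Y'$, from (P3). They share a bag with $A'$, so $H$ connects them and $A'$ at cost at most $\ell(S')+\sum_{u\in Y'}d(u,p_u)$. Add a chain from each $p_u$ to $\rho(u)$. By (P3) and (4.2), the total expected cost is at most $\ell(S')+12\delta\ell(S)$.

These networks meet at the portals $\rho(u)$ just as the atoms meet at the vertices $u$. Their union is connected and contains all leaves of $S$. Its expected cost is at most

$$(1+\delta+2\kappa\delta+24\kappa\delta)\,\ell(S)\le(1+\varepsilon)\,\ell(S).$$

This proves the first assertion of Theorem 1.1.

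For arbitrary $Y$, apply the first assertion with error $\varepsilon/3$ and $\kappa=2^{\lceil3/\varepsilon\rceil}$ to the sets given by Proposition 2.2. The expected cost is at most $(1+\varepsilon/3)^2\,\mathsf{st}_G(Y)\le(1+\varepsilon)\,\mathsf{st}_G(Y)$.

The running time follows from Proposition 2.3, Theorem 3.1, and Lemma 2.1. ∎

## 5 Terminals of large bidimensionality

*Proof of Theorem 1.2.* Let $b'$ be the largest power of two not exceeding $b$, and let $n=|V(G)|$. Fix a model of the $(b'\times b')$-grid with a terminal in each branch set, and identify each grid vertex with one such terminal. Assign lengths as follows:

- length $1$ to the edges of a spanning tree of each branch set;
- length $n$ to one edge representing each grid edge;
- length $2b'n$ to all other edges.

The distance between two chosen terminals is at least $n$ times their grid distance. It is at most $3n$ if they are adjacent in the grid.

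Let $H$ be an emulator of treewidth at most $w$. Put $d'=d_H/n$, so that $d'$ dominates the grid metric, and put $q=w+1$.

Let $\mu$ be a power of two with $16q\le\mu\le b'$, and consider a $(\mu\times\mu)$-subgrid. There is a set $S$ of at most $q$ vertices of $H$ such that every component of $H-S$ contains at most half of the vertices of the subgrid. Call a grid edge *broken* if its ends do not lie in a common component of $H-S$.

If more than $\mu/2$ rows and at least one column had no broken edge, these rows would lie in one component, which is impossible. So there are $\mu/2$ broken edges that lie in distinct rows or in distinct columns. By symmetry, assume rows.

Put $\theta=\mu/(16q)\ge1$. If a broken edge $uv$ has $d'(u,v)<\theta$, then $d'(u,S)<\theta$. The grid vertices at $d'$-distance less than $\theta$ from one vertex of $S$ meet at most $3\theta$ rows. Hence at least $\mu/2-3q\theta\ge\mu/4$ edges of the subgrid have $d'$-length at least $\theta$.

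Tiling the grid by such subgrids gives at least $b'^2/(4\mu)$ edges of $d'$-length at least $\mu/(16q)$. For a fixed edge $e$, the thresholds $\mu/(16q)$ not exceeding $d'(e)$ sum to at most $2d'(e)$. If $L$ is the number of admissible values of $\mu$, then

$$2\sum_e d'(e)\ge\frac{L\,b'^2}{64q}.$$

The grid has fewer than $2b'^2$ edges, so the average of $d'(e)$ is at least $L/(256q)$. This holds for every $H$. For a random emulator, some grid edge therefore has expected distortion at least $L/(768q)$. Finally, $q\le2w$ and $L\ge\log_2(b/w)-7$. ∎

Corollary 1.3 follows. Theorem 1.1 gives (1)⇒(2), the implication (2)⇒(3) is immediate, and Theorem 1.2 gives (3)⇒(1).

## 6 Algorithmic applications

A *terminal problem* is a minimization problem on weighted annotated graphs with two properties. Its set of feasible solutions does not depend on the graph outside $X$. The cost of each solution has the form

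$$a_0+\sum_j a_j\,\mathsf{st}_G(Y_j),\qquad a_j\ge0,\quad Y_j\subseteq X,$$

where the $a_j$ and $Y_j$ depend only on the solution and not on the graph.

Examples are Steiner Tree, Steiner Forest, and their prize-collecting versions, as well as Subset TSP, vehicle routing with depots and clients in $X$, minimum latency tours of $X$, and $k$-median within $X$. An algorithm for such a problem is required to return a solution together with trees that realize it.

**Theorem 6.1.** *Suppose a terminal problem has a polynomial-time $\alpha$-approximation on graphs of treewidth at most $w$, for each fixed $w$. Then it has a polynomial-time $(1+\varepsilon)\alpha$-approximation on annotated graphs of bidimensionality at most $b$, for all fixed $b$ and $\varepsilon$. If the first algorithm is fixed-parameter tractable in $w$, then the second is fixed-parameter tractable in $b$ and $1/\varepsilon$.*

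*Proof.* Run the algorithm on every emulator from Theorem 1.1, and keep the cheapest output. By linearity, an optimal solution for $G$ costs at most $1+\varepsilon$ times as much in at least one emulator. The map in the proof of Lemma 2.1 turns the trees of the output into trees of $G$ that are no longer. ∎

Standard dynamic programming on tree-decompositions thus yields deterministic $(1+\varepsilon)$-approximations for Steiner Tree and Subset TSP in time $f(b,\varepsilon)$ times a fixed polynomial. For Steiner Tree, an exact algorithm with such a running time would contradict the Exponential Time Hypothesis, already for planar graphs with terminals on few faces [16].

Likewise, the scheme of Bateni, Hajiaghayi, and Marx for bounded treewidth [2] gives a polynomial-time approximation scheme for Steiner Forest on every class of bounded bidimensionality. The same list of emulators serves all of these problems.

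## 7 Conclusion

**Dependence on the accuracy.** The treewidth in Theorem 1.1 is polynomial in $b$ but exponential in $1/\varepsilon$. The exponential arises because we contract every block, which forces consecutive levels to differ by a factor $2^{\Omega(1/\varepsilon)}$. We do not know whether treewidth $(b/\varepsilon)^{O(1)}$ suffices for distances, even when all terminals lie on one face.

**Cuts and flows.** Our emulators preserve lengths. It is natural to ask for a capacitated counterpart: which annotated graphs admit random graphs of bounded treewidth that preserve all terminal cuts up to a factor $1+\varepsilon$?
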